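# The restricted isometry threshold for tractable low-rank optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of a general smooth function over matrices of rank at most $r$, under the rank-$2r$ restricted isometry property (RIP) with constant $\delta$. The factorized landscape can have spurious second-order critical points once $\delta\ge 1/2$, and known guarantees for general objectives stop there. We show that the problem stays tractable up to $\delta=1/\sqrt2$, and that this value is exact for the positive semidefinite (PSD) problem. For fixed $r$ and $\delta<1/\sqrt2$, accuracy $\varepsilon$ takes $O(\log(1/\varepsilon))$ value and gradient evaluations at feasible points, independently of the dimension. For $\delta>1/\sqrt2$, every method that queries PSD matrices needs exponentially many queries. For RIP of order $k\ge 2r$ the threshold is $\sqrt{1-r/k}$. We also give lower bounds for unrestricted queries, and a simple polynomial-time method whose required RIP order is within $r$ of optimal.

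## 1. Problem and results

Write $\|\cdot\|$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_*$ for the Frobenius, operator and nuclear norms, and $|\cdot|$ for the Euclidean norm of a vector. Let $[X]_r$ be a best rank-$r$ approximation of $X$. We identify a subspace with its orthogonal projection.

A $C^2$ function $f:\mathbb R^{n\times m}\to\mathbb R$ satisfies $\mathrm{RIP}(\delta;b,k)$, where $0\le\delta<1$, if

$$(1-\delta)\|K\|^2\le \nabla^2f(M)[K,K]\le(1+\delta)\|K\|^2\qquad\text{whenever }\operatorname{rank}M\le b,\ \operatorname{rank}K\le k .$$

We assume throughout that $\nabla f(M^*)=0$ for some $M^*\in\mathcal M$, and the task is to find $M^*$. In the *asymmetric problem*, $\mathcal M$ consists of all matrices of rank at most $r$. In the *symmetric problem*, it consists of the PSD ones.

For $b=k=2r$ this is the setting of Zhang, Bi and Lavaei [1]. As there, $f$ need not be convex, and RIP refers to all matrices $M,K$ in both problems. Put

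$$t=k/r\ge2,\qquad \delta_*=\sqrt{1-1/t},\qquad \kappa=\frac{1+\delta}{1-\delta}.$$

Running times count real arithmetic operations and singular value decompositions (SVDs).

### Previous work

**Landscapes.** For $k=2r$, [1] excludes spurious second-order critical points of the Burer–Monteiro factorization when $\delta\le1/3$, and when $\delta<1/2$ if $r=1$. It gives counterexamples at $\delta=1/2$. Convergence results followed in [2].

R. Zhang [3,4] and McRae and Zhang [5] found the sharp landscape condition for matrix sensing and for convex objectives. With search rank $\ell=k-r$, it is

$$\delta<\frac1{1+\sqrt{r/\ell}},\qquad\text{equivalently}\qquad \ell>\frac{(\kappa-1)^2}4\,r .$$

Tensor lifting removes some spurious points beyond $1/2$, under additional conditions [6].

**Linear measurements.** For $f(M)=\frac12|\mathcal A(M)-y|^2$, Cai and Zhang [7] proved that nuclear-norm minimization succeeds when $\delta<\delta_*$, and that this is sharp for that estimator. The same threshold governs global minima of the rank-restricted LASSO [8]. McRae and Zhang [5] ask whether scalable low-rank methods can match convex programming when $1/2<\delta<1/\sqrt2$.

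**General convex objectives.** Axiotis and Sviridenko [9] obtain rank $O(r(\kappa+\log(1/\varepsilon)))$, without assuming $\nabla f(M^*)=0$. For sparse least squares, Lin, Mirrokni and Woodruff [10] rule out a $\kappa^{1-c}$ overhead under a small-set expansion hypothesis.

To my knowledge, for general $f$ under $\mathrm{RIP}(\delta;2r,2r)$, no efficient algorithm was known for any $\delta>1/2$, even when $r=1$. Nor was any $\delta<1$ known to be intractable.

### New results

**Theorem 1 (algorithm).** Suppose $f$ satisfies $\mathrm{RIP}(\delta;2r,k)$ and $\gamma:=\delta_*^2-\delta^2>0$. For either problem, a deterministic algorithm finds $\widehat M\in\mathcal M$ with $\|\widehat M-M^*\|\le\varepsilon\|M^*\|$ using $C\log(2/\varepsilon)$ evaluations of $(f,\nabla f)$, all at points of $\mathcal M$. Here $C\le\exp((k/\gamma)^{O(1)})$ is independent of $n$, $m$ and $M^*$. The additional work per evaluation is polynomial in $n$, $m$, $k$ and $1/\gamma$.

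In the lower bound, a query at $M$ may return $f(M)$ and all derivatives of $f$ at $M$.

**Theorem 2 (lower bounds).** Fix $t\ge2$ and $\delta\in(\delta_*,1)$. There are $c,C'>0$, depending only on $t$ and $\delta$, for which the conclusion below holds in each of these settings:

- **(a)** $n\ge r/(1-\delta_*)$, and queries have nonnegative trace.
- **(b)** $r\ge C'$, $n=\lceil r/(1-\delta_*)\rceil$, and queries are unrestricted.
- **(c)** $\delta>\frac{1+\delta_*}{3-\delta_*}$, $n\ge C'r$, and queries are unrestricted.

There is a distribution on $C^\infty$ functions on $\mathbb R^{n\times n}$ satisfying $\mathrm{RIP}(\delta;k,k)$, with $M^*$ a rank-$r$ orthogonal projection, such that every randomized algorithm making $N$ queries has

$$\Pr\big[\|\widehat M-M^*\|^2<\tfrac12\|M^*\|^2\big]\le(N+1)e^{-cnr}.$$

**Corollary 3 (exact threshold).** Fix any $r\ge1$. Consider the symmetric problem of [1] and methods that query PSD matrices. The query complexity is $O(\log(1/\varepsilon))$ if $\delta<1/\sqrt2$. It is $e^{\Omega(n)}$, already for constant accuracy, if $\delta>1/\sqrt2$.

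This class of methods includes Burer–Monteiro methods with any search rank, initialization and order of derivatives. It also includes convex relaxations that evaluate $f$ on the PSD cone.

The constant in Theorem 1 is far too large for practical use. The next two results give simple algorithms that are polynomial in every parameter.

**Theorem 4 (near-optimal overparameterization).** Suppose $f$ satisfies $\mathrm{RIP}(\delta;k,k)$. Put $\ell=k-r$ and $\lambda=1-r/\ell$, and assume $\delta^2<\lambda$. Let $\gamma_1=1-\delta^2/\lambda$ and $\eta=\gamma_1\sqrt{\lambda/\ell}/300$.

Start at $G_0=0$. Obtain $M_j$ by soft-thresholding the singular values of $G_j$ at level $\sigma_{\ell+1}(G_j)$, and set

$$G_{j+1}=(1-\eta)G_j+\eta\,(M_j-\nabla f(M_j)).$$

Then $\|M_j-M^*\|^2\le\lambda^{-1}(1-\eta\gamma_1/4)^j\|M^*\|^2$.

The hypothesis is equivalent to $\ell>r(\kappa+1)^2/(4\kappa)$. This is linear in $\kappa$, whereas a benign landscape requires rank quadratic in $\kappa$. By Theorem 2(b), no black-box method is polynomial in $n$ and $r$ when $\ell+r<r(\kappa+1)^2/(4\kappa)$. So Theorem 4 is optimal up to an additive $r$.

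**Theorem 5 (convex objectives).** Suppose $f$ is convex and satisfies $\mathrm{RIP}(\delta;\infty,2r)$, with $\gamma_2:=1-\sqrt2\delta>0$. Then relative error $\varepsilon$ can be reached using $O(\gamma_2^{-3}\log(2/\gamma_2)\log(2/\varepsilon))$ evaluations and rank-$r$ truncated SVDs. All iterates have rank $O(r\gamma_2^{-2}\log(2/\gamma_2))$.

Theorem 5 covers matrix sensing. In the range asked about in [5], iterates of rank $O_\delta(r)$ therefore suffice for noiseless recovery.

| Bound on $\delta$ | $k=2r$ | $k=3r$ | $k=4r$ |
|---|---|---|---|
| Benign landscape [3–5] | 0.500 | 0.586 | 0.634 |
| Theorem 4 | – | 0.707 | 0.816 |
| **Threshold in Theorems 1 and 2(a,b)** | **0.707** | **0.816** | **0.866** |
| Lower bound in Theorem 2(c) | 0.745 | 0.832 | 0.874 |

## 2. What one gradient reveals

**Lemma 6.** Let $f$ satisfy $\mathrm{RIP}(\delta;b,k)$, and let $\operatorname{rank}M'+r\le\min(b,k)$. There is a self-adjoint operator $\mathcal B$ on matrices with

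$$-\nabla f(M')=(\mathrm{Id}+\mathcal B)(M^*-M')$$

such that, for every projection $\Omega$ of rank at most $k$,

$$\|\Omega\,\mathcal BX\|\le\delta\|X\|\ \text{ if }X=\Omega X,\qquad \|\Omega\,\mathcal BX\|\le4\|X\|\ \text{ if }\operatorname{rank}X\le2k. \tag{1}$$

Moreover,

$$\|\Omega\nabla f(M')\|\le5\|M'-M^*\|,\qquad \tfrac{1-\delta}2\|M'-M^*\|^2\le f(M')-f(M^*)\le\tfrac{1+\delta}2\|M'-M^*\|^2. \tag{2}$$

*Proof.* Let $\mathrm{Id}+\mathcal B$ be the average Hessian on the segment from $M^*$ to $M'$. Every point of this segment has rank at most $b$.

The linear space $\{X:X=\Omega X\}$ consists of matrices of rank at most $k$. By RIP, the compression of $\mathcal B$ to this space has norm at most $\delta$. This is the first bound in (1).

For the second, let $K$ have rank at most $k$. Using SVDs, split $K$ into three orthogonal pieces of rank at most $\lfloor k/2\rfloor$, and $X$ into four of rank at most $\lceil k/2\rceil$. The first bound applies to each pair of pieces, so $|\langle K,\mathcal BX\rangle|\le\sqrt{12}\,\delta\|K\|\|X\|$.

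Finally, (2) follows from (1) and Taylor's formula. ∎

We will use two consequences.

**Selection.** In a finite list of matrices of rank at most $r$, the one with the smallest value of $f$ has error at most $\sqrt\kappa$ times the smallest error in the list.

**Initialization.** We have $\langle-\nabla f(0),M^*\rangle\ge(1-\delta)\|M^*\|^2$. Hence $R_0=\|[\nabla f(0)]_r\|/(1-\delta)$ satisfies $\|M^*\|\le R_0\le5\|M^*\|/(1-\delta)$.

For Theorems 1 and 5 it therefore suffices to give a *halving step*: from $M_0\in\mathcal M$ and a bound $R\ge\|M_0-M^*\|$, find a point of $\mathcal M$ within $R/2$ of $M^*$.

## 3. Proof of Theorem 1

We may assume $m=n$. Otherwise, pad the matrices and add half the squared norm of the new entries to $f$, which preserves RIP. Fix $M_0$ and $R>0$, and put

$$\zeta=\gamma/(20000\,k^2).$$

The algorithm grows a subspace $S\subset\mathbb R^n$ containing the row and column spaces of $M_0$. For each $S$ we identify an ideal query. Either that query is already close to $M^*$, or its gradient reveals a new direction correlated with $M^*$. The ideal query depends on $M^*$, but it lies in a space of bounded dimension, so it can be approximated by enumeration.

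### 3.1 The ideal query

Let $P$ be the column space of $M^*$. Choose an orthonormal basis $(u_i)$ of $P$ diagonalizing $PSP$, and write

$$u_i=c_ie_i+s_ih_i,\qquad c_i,s_i\ge0,\qquad c_i^2+s_i^2=1,$$

with unit vectors $e_i\in S$ and $h_i\in S^\perp$. Set $e_i=0$ if $c_i=0$, and $h_i=0$ if $s_i=0$. The nonzero vectors among the $e_i$ and $h_i$ are orthonormal. Write $M^*=\sum_iu_ia_i^T$.

Call $i$ *heavy* if $c_i^2>1/t$, and *light* otherwise. Let $\Pi$ be the span of the heavy $e_i$. Define $\Pi'\subset S$ in the same way from the row space of $M^*$. The ideal query and its error are

$$M=\Pi M^*\Pi',\qquad \Delta=M^*-M .$$

In the symmetric problem $\Pi'=\Pi$, so $M\in\mathcal M$ in both problems.

Light indices satisfy $s_i^2\ge\frac12$. Also $\sum_is_i^2|a_i|^2=\|S^\perp M^*\|^2\le R^2$. Hence

$$\|\Pi^\perp M^*\|^2=\sum_{\rm heavy}s_i^2|a_i|^2+\sum_{\rm light}|a_i|^2\le2R^2. \tag{3}$$

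Likewise $\|M^*(I-\Pi')\|^2\le 2R^2$. Thus $\|\Delta\|\le2R$ and $\|M-M_0\|\le3R$.

Light indices also satisfy $s_i^2\ge(t-1)c_i^2$. Expanding in the corresponding basis of the row space gives

$$(t-1)\,|(S-\Pi')a|^2\le|S^\perp a|^2\qquad\text{for every $a$ in the row space of }M^*. \tag{4}$$

### 3.2 The progress lemma

Given a matrix $Y$, put $Y_\perp=S^\perp YS^\perp$ and $\tau=\sigma_k(Y_\perp)$, with $\tau=0$ if $\operatorname{rank}Y_\perp<k$. Define the subspaces

$$V=S+Y^T(S)+\operatorname{span}\{\text{top $k$ right singular vectors of }Y_\perp\},\qquad S_+=V+Y(V),\qquad J=S_+\cap S^\perp .$$

Then $\dim S_+\le4\dim S+2k$. For $e\in S$ and unit $h\in S^\perp$,

$$V^\perp Y^Te=0,\qquad |V^\perp Y^Th|\le\tau,\qquad VY^Th=VY^TJh. \tag{5}$$

Let $W=[\,M^*/R,\ \ M^{*T}/R,\ \ P\,]$. This is an $n\times3n$ matrix of rank at most $2r$.

**Lemma 7.** Let $M'\in\mathcal M$ satisfy $\|M'-M\|\le\zeta R$, and form $J$ from $Y=-\nabla f(M')$. If $\|JW\|\le\zeta$, then $\|M'-M^*\|\le R/(4\sqrt k)$.

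*Proof.* Put $E=Y-\Delta$. Lemma 6 gives $\|Y\|_{\rm op}\le15R$. It also gives $\|\Omega E\|\le\delta\|\Delta\|+5\zeta R$ for every projection $\Omega$ of rank at most $k$ with $\Omega\Delta=\Delta$.

Consider any orthonormal family of vectors $w$ with weights $\omega_w\in[0,1]$ of total at most $k$. Suppose the span of the weight-one vectors contains the column space of $\Delta$. The weight vector is a convex combination of $0/1$ vectors with at most $k$ ones, each of which includes every weight-one vector. Therefore

$$\Sigma:=\sum_w\omega_w|E^Tw|^2\le(\delta\|\Delta\|+5\zeta R)^2. \tag{6}$$

We will choose a family for which $\Sigma$ is at least $(1-1/t)\|\Delta\|^2$, up to a small error.

**The family.** Each index receives a budget of $t$.

- For heavy $i$, give $e_i$ and $h_i$ weight one, and keep $t-2$ in reserve.
- For light $i$, give $u_i$ weight one. Give $v_i=s_ie_i-c_ih_i$ weight $\beta_i=(t-1)c_i^2/s_i^2\le1$, and keep $t-1-\beta_i$ in reserve.

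Zero vectors are omitted. The span of the weight-one vectors contains $\Pi$ and $P$, and hence the column space of $\Delta$.

The total reserve is at most $k-r$. If $\tau>0$, the top-$k$ left singular space of $Y_\perp$ contains $k-r$ orthonormal vectors orthogonal to both $S$ and $P$. Each satisfies $|E^Tw|=|Y^Tw|\ge\tau$. Spread the reserve evenly over them. If $\tau=0$, discard the reserve. In either case, each unit of reserve contributes at least $\tau^2$ to $\Sigma$.

**A heavy index.** Drop the subscript, and put $x=|(S-\Pi')a|^2$ and $y=|S^\perp a|^2$. We have $\Delta^Te=c(I-\Pi')a$ and $\Delta^Th=sa$. So this index contributes

$$D=s^2|Sa|^2+c^2x+y$$

to $\|\Delta\|^2$.

Put $g=V^\perp Y^Th$. Project $E^Te$ onto $V^\perp$, and project $E^Th$ onto the orthogonal subspaces $S$ and $V^\perp$. By (5), the contribution to $\Sigma$ is at least

$$c^2|V^\perp a|^2+|S(Y^Th-sa)|^2+|g-sV^\perp a|^2+(t-2)|g|^2 .$$

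The last two terms sum to at least $\frac{t-2}{t-1}s^2|V^\perp a|^2$. Also $|V^\perp a|^2\ge y-|Ja|^2$. The contribution is therefore at least

$$s^2|Sa|^2+\Big(1-\frac{s^2}{t-1}\Big)y-|Ja|^2-2s\,h^TYSa. \tag{7}$$

Using $|Sa|^2\ge x$,

$$s^2|Sa|^2+\Big(1-\frac{s^2}{t-1}\Big)y-\Big(1-\frac1t\Big)D\ \ge\ \Big(c^2-\frac1t\Big)\Big(\frac y{t-1}-x\Big)\ \ge\ 0 .$$

The first factor is positive because the index is heavy. The second is nonnegative by (4).

It remains to sum the last two terms of (7). First, $\sum_i|Ja_i|^2=\|JM^{*T}\|^2\le\zeta^2R^2$.

Next, put $N=\sum_{\rm heavy}s_ih_ia_i^T$. The columns of $YS$ lie in $S_+$, so $\sum_{\rm heavy}s_ih_i^TYSa_i=\langle YS,JN\rangle$. By (3),

$$\|JN\|=\Big\|JM^*-JP\sum_{\rm light}u_ia_i^T\Big\|\le\zeta R+\sqrt2\,\zeta R\le3\zeta R .$$

Since $\operatorname{rank}N\le r$, we get $2|\langle YS,JN\rangle|\le90\sqrt r\,\zeta R^2$.

**A light index.** Here $\Delta^Tu=a$ and $\Delta^Tv=0$, so the contribution to $\|\Delta\|^2$ is $|a|^2$. Put $p=Y^Te$ and $q=Y^Th$. The choice of $\beta$ gives the identity

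$$\beta|Y^Tv|^2+(t-1-\beta)\tau^2-(t-1)|Y^Tu|^2=(t-1-\beta)(\tau^2-|q|^2)-2cs(t-1+\beta)\langle p,q\rangle .$$

By (5), $p\in V$ and $|q|^2\le\tau^2+|Vq|^2$. Also $|Jh|=|Ju|/s\le\sqrt2\zeta$, so $|Vq|\le\sqrt2\zeta\|Y\|_{\rm op}$. The right side of the identity is thus at least

$$-2(t-1)\|Y\|_{\rm op}|Vq|\ge-637\,t\,\zeta R^2 .$$

Apart from this error, the contribution to $\Sigma$ is at least

$$|Y^Tu-a|^2+(t-1)|Y^Tu|^2\ge(1-1/t)|a|^2 .$$

**Conclusion.** Summing over the at most $r$ indices,

$$\Sigma\ge\delta_*^2\|\Delta\|^2-(\zeta+90\sqrt r+637k)\,\zeta R^2 .$$

Together with (6) and $\|\Delta\|\le2R$, this gives $\gamma\|\Delta\|^2\le700k\zeta R^2$. Hence $\|\Delta\|\le0.19R/\sqrt k$, and $\|M'-M^*\|\le\|\Delta\|+\zeta R\le R/(4\sqrt k)$. ∎

### 3.3 The halving step

Explore a tree of subspaces to depth $T=\lceil24r^2/\zeta^2\rceil$. Its root is the sum of the row and column spaces of $M_0$. At each node $S$:

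1. Take a grid that is a $(\zeta R/2)$-net of $\{X=SXS:\|X-M_0\|\le3R\}$. Replace each grid point by a nearest point $M'\in\mathcal M$.
2. For each $M'$, evaluate $f(M')$ and $Y=-\nabla f(M')$, and form $J$.
3. For each such $J$, and each $w$ in a $\frac12$-net of its unit sphere, create the child $S+\operatorname{span}(w)$.

Return the queried point with the smallest value of $f$.

At every node, some $M'$ is within $\zeta R$ of the ideal query, because the ideal query belongs to $\mathcal M$. Suppose this $M'$ has $\|JW\|>\zeta$. Then some net vector $w\in J$ has

$$|W^Tw|\ge\tfrac12\|JW\|_{\rm op}>\zeta/\sqrt{8r}.$$

Passing to that child decreases $\|S^\perp W\|^2$ by more than $\zeta^2/(8r)$. At the root, $\|S^\perp W\|^2\le2+r\le3r$, so this cannot happen $T$ times in succession.

Lemma 7 therefore applies at some node, and some queried point has error at most $R/(4\sqrt k)$. Since $\kappa\le4/(1-\delta^2)\le4k$, selection returns a point with error at most $R/2$.

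Every node has dimension at most $2r+T$. So the tree and all its nets have total size $\exp((k/\gamma)^{O(1)})$. Repeating the halving step $\lceil\log_2(10k/\varepsilon)\rceil$ times proves Theorem 1. ∎

## 4. Proof of Theorem 2

We construct objectives that agree with one fixed quadratic unless the query is correlated with $M^*$. Hiding the solution in this way is a standard idea in black-box lower bounds [11]. The extremal Hessian is modelled on counterexamples to $\ell_1$ recovery [7,12].

### The objectives

Let $P$ be a uniformly random rank-$r$ orthogonal projection, and put $p_*=1-\delta_*<0.3$. Choose parameters as follows:

$$\text{(a) } p=p_*,\ \beta=0;\qquad \text{(b) } p=r/n,\ \beta=0;\qquad \text{(c) } p=r/n,\ \beta=1 .$$

Taking $C'$ large enough, we have $r/n\le p\le p_*$ in every case.

Let $\eta\in(0,0.1)$ be small. Choose a smooth $h$ with $h=0$ on $(-\infty,0]$, with $0\le h''\le1$, and with $h'(z)=z-\eta$ for $z\ge2\eta$. Define

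$$\nu(M)=\sqrt{1+\|M\|^2/r},\qquad z_P(M)=\frac{\langle P-pI,M\rangle}r-\eta\,\nu(M),$$

$$g_0(M)=\frac12\|M\|^2+\frac\beta{2k}(\operatorname{tr}M-r)^2-Ap\operatorname{tr}M,\qquad g_P(M)=g_0(M)-Br\,h(z_P(M)),$$

where

$$A=\frac1{1-\eta/\sqrt2},\qquad B=\frac A{1-p-(1+\sqrt2)\eta}.$$

We have $z_P(P)=1-p-\sqrt2\eta\ge2\eta$, so $Bh'(z_P(P))=A$. Thus

$$\nabla g_P(P)=P-ApI-A\big((1-\eta/\sqrt2)P-pI\big)=0,$$

and we may take $M^*=P$.

### The RIP constant

Let $M$ and $K$ have rank at most $k$, and put $\Lambda_p(K)=\langle P-pI,K\rangle/\sqrt r$. Since $|\operatorname{tr}K|\le\sqrt k\|K\|$,

$$|\Lambda_p(K)|\le(1+\sqrt t)\|K\|,\qquad |\Lambda_p(K)-\Lambda_{p'}(K)|\le\sqrt t\,|p-p'|\,\|K\|. \tag{8}$$

We also have $\|\nabla\nu\|\le1/\sqrt r$ and $0\preceq\nabla^2\nu\preceq\mathrm{Id}/(r\nu)$. By (8) applied to $M$, we have $0\le h'(z_P(M))\le(1+\sqrt t)\nu(M)$. Differentiating twice now gives

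$$\nabla^2g_P(M)[K,K]=\|K\|^2+\frac\beta k(\operatorname{tr}K)^2-\frac{\theta}{1-p}\Lambda_p(K)^2+O_t(\eta)\|K\|^2, \tag{9}$$

where $\theta=h''(z_P(M))\in[0,1]$.

The $k$ largest singular values of $P-p_*I$ are $\delta_*$, repeated $r$ times, and $p_*$, repeated $k-r$ times. Using $t=1/(1-\delta_*^2)$,

$$\Lambda_{p_*}(K)^2\le\big(\delta_*^2+(t-1)p_*^2\big)\|K\|^2=\frac{2\delta_*^2}{1+\delta_*}\|K\|^2. \tag{10}$$

*Cases (a) and (b).* Here $|p-p_*|\le1/r$, with $p=p_*$ in (a). For unit $K$, (8)–(10) place the Hessian value in

$$\Big[\frac{1-\delta_*}{1+\delta_*},\ 1\Big],$$

up to an error $O_t(\eta+|p-p_*|)$. So $f=(1+\delta_*)g_P$ has RIP constant at most $\delta$ when $\eta$ is small and, in (b), $C'$ is large.

*Case (c).* Write $\Lambda_0(K)=\Lambda_{p_*}(K)+p_*\operatorname{tr}K/\sqrt r$. By (10) and Cauchy–Schwarz,

$$\Lambda_0(K)^2\le\Big(\frac{2\delta_*}{1+\delta_*}+tp_*^2\Big)\Big(\delta_*\|K\|^2+\frac{(\operatorname{tr}K)^2}k\Big)=\delta_*\|K\|^2+\frac{(\operatorname{tr}K)^2}k .$$

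For unit $K$, (9) therefore lies in $[1-\delta_*,2]$, up to $O_t(\eta+r/n)$. So $f=2g_P/(3-\delta_*)$ has RIP constant at most $\frac{1+\delta_*}{3-\delta_*}+O_t(\eta+r/n)$. This is at most $\delta$ for suitable $\eta$ and $C'$.

### Indistinguishability

We use concentration on $SO(n)$ [13, Chapter 5]. There is an absolute constant $c_0>0$ such that, for $n\ge3$ and every $F$ that is $L$-Lipschitz in the Frobenius metric,

$$\Pr[F>\mathbb EF+u]\le e^{-c_0nu^2/L^2}.$$

Write $P=OP_0O^T$ with $O$ uniform in $SO(n)$. For fixed $X$, the map $O\mapsto\langle P,X\rangle$ is $2\|X\|$-Lipschitz, with mean $(r/n)\operatorname{tr}X$. Put $\bar P=P-(r/n)I$ and $c=c_0\eta^2/4$. Then

$$\Pr\big[\langle\bar P,X\rangle>\eta\sqrt r\,\|X\|\big]\le e^{-cnr}. \tag{11}$$

Every allowed query $M$ satisfies $\langle P-pI,M\rangle\le\langle\bar P,M\rangle$. Outside the event in (11) for $X=M$, we thus have $z_P(M)<0$. In that case $g_P=g_0$ on a neighbourhood of $M$.

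Fix the algorithm's randomness and run it on the correspondingly rescaled $g_0$. This produces $N$ queries and an output $\widehat M$, all independent of $P$. Apply (11) to each query and to $X=\widehat M-(r/n)I$. With probability at least $1-(N+1)e^{-cnr}$, the run on $f$ is identical to this run, and

$$\|\widehat M-P\|^2=\|X-\bar P\|^2\ge\|\bar P\|^2-\eta^2r=r\,(1-r/n-\eta^2)\ge r/2 .$$

Averaging over the algorithm's randomness proves the theorem. ∎

## 5. Proof of Theorem 4

The iteration combines the leaky integration of locally competitive algorithms [14] with an order-statistic threshold [15]. The proof rests on the convex potential

$$\Psi(G)=\sum_{i\le\ell}\sigma_i(G)^2-2\langle G,M^*\rangle+\|M^*\|^2 .$$

By padding, assume $n,m>\ell$.

**Properties of $\Psi$.** Let $\Pi$ be a top-$\ell$ left singular space of $G$, and put $K=\Pi G-M^*$. The sum in $\Psi$ is the maximum of $\|\Omega G\|^2$ over rank-$\ell$ projections $\Omega$. So $\Psi$ is convex and $2K$ is a subgradient. Direct expansion gives

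$$2\langle K,G-M^*\rangle=\|K\|^2+\Psi(G). \tag{12}$$

Let $\tau=\sigma_{\ell+1}(G)$, let $M$ be the thresholded matrix, and put $\Delta=M^*-M$. Then $G=M+\tau Z$, where $\|Z\|_{\rm op}\le1$ and $\langle Z,M\rangle=\|M\|_*$. Consequently

$$\Psi(G)=\|\Delta\|^2+\ell\tau^2-2\tau\langle Z,\Delta\rangle .$$

We have $\langle Z,\Delta\rangle\le\|M^*\|_*-\|M\|_*\le\sqrt r\|\Delta\|$, where the last step tests $M$ against the polar factor of $M^*$. Minimizing the resulting lower bound over $\tau$, or over $\|\Delta\|$, yields

$$\Psi(G)\ge\lambda\max\{\|\Delta\|^2,\ \ell\tau^2\}. \tag{13}$$

**Size of a step.** Mark quantities at the next iterate by $+$. By (2) and (13),

$$\|G^+-G\|_{\rm op}=\eta\|\nabla f(M)+\tau Z\|_{\rm op}\le6\eta\sqrt{\Psi/\lambda}.$$

The properties of $Z$ and $Z^+$ give

$$\langle M^+-M,\ \tau^+Z^+-\tau Z\rangle\ge(\tau^+-\tau)(\|M^+\|_*-\|M\|_*).$$

Also $|\tau^+-\tau|\le\|G^+-G\|_{\rm op}$. Hence $\|M^+-M\|^2\le2\|M^+-M\|_*\|G^+-G\|_{\rm op}$. Since $M^+-M$ has rank at most $2\ell$,

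$$\|M^+-M\|\le17\eta\sqrt{\ell\Psi/\lambda}\le\tfrac{\gamma_1}{16}\sqrt\Psi. \tag{14}$$

**Decrease.** Put $\theta=\eta/(1-\eta)$. With $\mathcal B$ from Lemma 6 at $M$, the update can be written

$$G^+-G=\theta\big(\mathcal B\Delta-(G^+-M^*)\big).$$

Let $\Omega$ be the sum of $\Pi^+$ and the column space of $M^*$. It has dimension at most $k$ and contains the columns of $K^+$ and $\Delta^+$. By convexity and (12),

$$\Psi^+-\Psi\le2\langle K^+,G^+-G\rangle=\theta\big(2\langle K^+,\mathcal B\Delta\rangle-\|K^+\|^2-\Psi^+\big)\le\theta\big(\|\Omega\mathcal B\Delta\|^2-\Psi^+\big).$$

By (1), (13) and (14),

$$\|\Omega\mathcal B\Delta\|\le\delta\|\Delta^+\|+4\|M^+-M\|\le\sqrt{(1-\gamma_1)\Psi^+}+\tfrac{\gamma_1}4\sqrt\Psi .$$

Apply $(x+y)^2\le x^2/(1-a)+y^2/a$ with $a=\gamma_1/2$. The square of the right side is then at most $(1-\gamma_1/2)\Psi^++\gamma_1\Psi/8$. Therefore

$$\Psi^+\le\frac{1+\theta\gamma_1/8}{1+\theta\gamma_1/2}\,\Psi\le(1-\eta\gamma_1/4)\Psi .$$

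Now use $\Psi(0)=\|M^*\|^2$ and (13). ∎

## 6. Proof of Theorem 5

We combine a restarted form of block Frank–Wolfe [16] with the polytope decomposition of Cai and Zhang [7]. It suffices to treat the asymmetric problem, since a final projection onto $\mathcal M$ at most doubles the error.

Fix $M_0$ and $R$, and put $\beta=\gamma_2/150$. Try all nonnegative radii $\rho$ in a grid of spacing $\beta\sqrt rR$ within distance $2\sqrt rR$ of $\|M_0\|_*$. There are $O(1/\beta)$ radii, and one of them satisfies

$$\|M^*\|_*\le\rho\le\|M^*\|_*+\beta\sqrt rR .$$

We analyse that radius.

**Reducing the objective.** Let

$$\mathcal V=\{V:\operatorname{rank}V\le r,\ \|V\|_*\le\rho\},\qquad q(V)=\beta^2\|V-M_0\|^2,\qquad\eta=\beta^2/4 .$$

Start with a point $X\in\mathcal V$ nearest to $M_0$, and iterate

$$V\in\operatorname*{argmin}_{V'\in\mathcal V}\big\{\langle\nabla f(X),V'\rangle+2q(V')\big\},\qquad X^+=(1-\eta)X+\eta V .$$

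Finding $V$ is a projection onto $\mathcal V$. It requires a rank-$r$ truncated SVD and a projection of the singular values onto an $\ell_1$ ball.

The iterate is a convex combination $X=\sum_i\omega_iV_i$ of points of $\mathcal V$. Put $Q=\sum_i\omega_iq(V_i)$ and $\Phi=f(X)-f(M^*)+Q$. Initially $\Phi\le5R^2$.

Every Hessian of $f$ is PSD. So Jensen's inequality and RIP bound the second-order Taylor term of a step by

$$\eta^2\sum_i\omega_i\|V-V_i\|^2\le\tfrac\eta2\,(q(V)+Q).$$

Comparing $V$ with $M^*\in\mathcal V$ and using convexity,

$$\Phi^+\le\Phi+\eta\big(\langle\nabla f(X),V-X\rangle+\tfrac32q(V)-\tfrac12Q\big)\le(1-\tfrac\eta2)\Phi+2\eta\beta^2R^2 .$$

After $O(\beta^{-2}\log(1/\beta))$ steps, $f(X)-f(M^*)\le9\beta^2R^2$.

**From objective value to distance.** Put $D=X-M^*$, $D_1=[D]_r$ and $D_2=D-D_1$. Mirsky's inequality $\|X\|_*\ge\sum_i|\sigma_i(M^*)-\sigma_i(D)|$ gives

$$\|D_2\|_*\le\|D_1\|_*+\beta\sqrt rR=:ra .$$

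Also $\|D_2\|_{\rm op}\le a$. The vertices of $\{x:0\le x_i\le a,\ \sum_i x_i\le ra\}$ have at most $r$ nonzero entries. So $D_2$ is an average of matrices $U$ of rank at most $r$, each orthogonal to $D_1$, with $\|U\|\le\|D_1\|+\beta R$.

Taylor's formula gives $f(X)-f(M^*)=\frac12\langle D,\mathcal HD\rangle$, where $\mathcal H$ is an average of Hessians. Thus $\mathcal H$ is PSD, and $\mathcal H-\mathrm{Id}$ obeys the first bound in (1) with $k=2r$. Averaging over $U$,

$$\langle D_1,\mathcal HD\rangle\ge\|D_1\|^2-\delta\|D_1\|\big(\sqrt2\|D_1\|+\beta R\big).$$

On the other hand, Cauchy–Schwarz for $\mathcal H$ gives

$$\langle D_1,\mathcal HD\rangle\le2\|D_1\|\sqrt{f(X)-f(M^*)}\le6\beta R\|D_1\|.$$

Hence $\|D_1\|\le7\beta R/\gamma_2$, and $\|D\|\le2\|D_1\|+\beta R\le R/10$. It follows that $\|[X]_r-M^*\|\le R/5$.

Since $\sqrt\kappa<5/2$, selection among the matrices $[X]_r$ from all the radii completes the halving step. Each iteration adds rank at most $r$, and each halving step ends at rank at most $r$. This gives the stated bounds. ∎

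## 7. What remains open

1. For nonconvex $f$, reaching $\delta_*$ exactly costs a factor exponential in a power of $k$. Whether this can be made polynomial is open. Theorem 4 achieves polynomial cost by raising the RIP order by $r$.
2. For fixed $r$ and unrestricted queries, in particular for the asymmetric problem, the threshold is located only in $[\delta_*,\frac{1+\delta_*}{3-\delta_*}]$. For $k=2r$ this is about $[0.707,0.745]$.
3. The hard functions are nonquadratic and are accessed as black boxes. Theorem 2 does not prove hardness for explicitly given linear measurements.
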